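# Beyond Bandt's conjecture: boundary dimension, the real axis, and algebraic boundary points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be the set of zeros in the unit disc of power series with constant term $1$ and integer coefficients in $[-h,h]$. For $h=1$, Calegari, Koch and Walker proved Bandt's conjecture that the interior of $M$ is dense in $M\setminus\mathbb R$. For every $h$ we prove a uniform quantitative form of this theorem and show that $\partial M$ has upper box dimension less than $2$. We extend the theorem to the real axis: every non-isolated real double zero is a limit of real interior points of $M$. We also prove the conjecture of Calegari, Koch and Walker that algebraic points are dense in $\partial M$.

## 1. Introduction

Fix an integer $h\ge1$ and put $\rho=(h+1)^{-1/2}$. Let $\mathcal S$ be the set of series $\sum_{n\ge0}a_nX^n$ with integer coefficients $|a_n|\le h$, and let $\mathcal F\subset\mathcal S$ consist of those with $a_0=1$. Define
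$$M=\{z\in\mathbb D: f(z)=0\text{ for some }f\in\mathcal F\},$$
$$\Omega=\{x\in(0,1): f(x)=f'(x)=0\text{ for some }f\in\mathcal F\}.$$
Boundaries are taken in the unit disc $\mathbb D$. The set $M$ is the connectedness locus of the similarities $v\mapsto zv+j$, $0\le j\le h$. For $h=1$ it is the Barnsley–Harrington set, and $\Omega$ is the positive part of the set called $\Omega_2$ in [CKW].

### Previous results

Bandt [B] conjectured for $h=1$ that $M\setminus\mathbb R\subset\overline{\operatorname{int}M}$. After partial results of Solomyak and Xu [SX], this was proved by Calegari, Koch and Walker [CKW]. It was proved for $h\ge19$ in [EJS, EJ], and for all $h$ by Espigulé [E1] and by Kewarth [K].

Kewarth also proved that nonreal zeros in $\mathbb D$ of polynomials in $\mathcal F$ are interior points, and that $\partial M$ has area zero. He finds discs of proportional size in $M$ near each nonreal boundary point with $|z|<\rho$, with constants depending on the point.

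A positive real limit of nonreal points of $M$ lies in $\Omega$. Espigulé [E2] proved that every non-isolated point of $\Omega$ is such a limit. He also determined $\Omega$ for $h=2$, and showed that it has infinitely many components for $h=1$. The approximation by nonreal points does not give intervals in $\Omega$. For $h=1$, interior points of $\Omega$ were certified by computer in [CKW, §10.3], where it is conjectured that they are dense in $\Omega$. Rosler [R] proved the analogue for pairs of distinct real zeros, up to possible isolated points.

Finally, [CKW, §9.2] conjectures that algebraic points are dense in $\partial M$. To our knowledge both conjectures have remained open.

### New results

The following theorems hold for every $h\ge1$ and are new already for $h=1$.

**Theorem A.** *There are $c,C,\gamma>0$, depending only on $h$, with the following properties.*

1. *For every nonreal $z\in M$ and $0<r\le|\operatorname{Im}z|$, the set $M\cap B(z,r)$ contains a disc of radius $c|\operatorname{Im}z|\,r$.*
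2. *For $0<r<1$, the $r$-neighbourhood of $\partial M$ has area at most $Cr^\gamma$. Hence*
$$\dim_H\partial M\le\overline{\dim}_B\,\partial M\le2-\gamma<2.$$

**Theorem B.** *Let $E$ be the set of isolated points of $\Omega$.*

1. *The closure of $(\operatorname{int}M)\cap(0,1)$ in $(0,1)$ is exactly $\Omega\setminus E$. In particular, the interior of $\Omega$ is dense in $\Omega\setminus E$.*
2. *Lebesgue-almost every point of $\Omega$ is an interior point of the planar set $M$.*
3. *A point $x\in\Omega$ lies in $E$ if and only if every $f\in\mathcal F$ with $f(x)=f'(x)=0$ has coefficients eventually equal to $h$ or eventually equal to $-h$. If $h=1$ and $x\in E$, then $x$ and $1-x$ are algebraic units.*

**Theorem C.** *The points of $\partial M\setminus\mathbb R$ that are zeros of eventually periodic series in $\mathcal F$ are dense in $\partial M\setminus\mathbb R$. The algebraic points of $\partial M$ are dense in $\partial M$.*

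Theorem C settles the conjecture on algebraic points. Theorem B proves the conjecture on the interior of $\Omega$ up to isolated points. The set $E$ cannot be omitted in general, since $1/2\in E$ when $h=2$ [SS, Proposition 6.3]. We do not decide whether $E$ is empty when $h=1$, and we give no numerical value for $\gamma$.

Theorems A and B build on the traps and short hops of [CKW]. We attach traps to an individual series rather than to the whole attractor. This allows crossings inside the attractor and removes the need for nonconvexity. We also use coordinates that do not degenerate on the real axis. The proof of Theorem C is independent of traps and studies the point of $M$ nearest to a typical point outside $M$.

## 2. Preliminaries

For $f\in\mathcal S$ write $f=f|_n+X^n\sigma^nf$, where $f|_n$ is the truncation to degrees below $n$. The spaces $\mathcal S$ and $\mathcal F$ are compact under coefficientwise convergence, which implies locally uniform convergence in $\mathbb D$. Thus $M$ and $\Omega$ are relatively closed. The set $M$ is invariant under $z\mapsto-z$ and $z\mapsto\bar z$.

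We use the following known facts; see [EJS] and [E2, §2.1], where the variable is $1/z$:
$$\{\rho\le|z|<1\}\subset M\subset\{|z|\ge\rho^2\},\qquad M\cap\mathbb R=\{\rho^2\le|x|<1\}.\tag{1}$$
Thus $\partial M$ is a compact subset of $\{\rho^2\le|z|\le\rho\}$. Taking real parts of $f(iy)$ shows that a point $iy\in\mathbb D$ lies in $M$ exactly when $|y|\ge\rho$. By the equality case of the triangle inequality, the only member of $\mathcal F$ vanishing at $\pm\rho^2$ is
$$f^\pm=\frac{1\mp(h+1)X}{1\mp X}.$$
It has just one zero, which is simple.

The next lemma uses standard arguments; compare [BBBP] and [K, §2].

**Lemma 1.** *Let $f\in\mathcal F$. In $\{|z|\le\rho\}$, nonreal zeros of $f$ are simple and real zeros have multiplicity at most two.*

*Proof.* If $f$ has $k$ zeros in this disc, the formulas of Jensen and Parseval give
$$(r/\rho)^{2k}\le1+\frac{h^2r^2}{1-r^2}\qquad(0<r<1).$$
For $k=4$ and $r^2=4/5$ this reads $(4(h+1)/5)^4\le1+4h^2$, which is false because $(h+1)^2\ge4h$. This excludes nonreal multiple zeros. For $k=3$ and $r^2=2/3$ it reads $8(h+1)^3\le27(1+2h^2)$, which is false for $h\ge4$.

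Suppose $h\le3$ and $x$ is a real zero of multiplicity at least three. We may assume $0<x\le\rho$. Then $\sum a_nP(n)x^n=0$ for every quadratic polynomial $P$, so
$$P(0)\le h\sum_{n\ge1}|P(n)|\rho^n.$$
For $h=1$ take $P(n)=(n-4)(n-10)$. The right side is $36.01\ldots<40$. For $h=2,3$ take $P(n)=(n-2)(n-5)$. The right side is
$$h\left(4\rho+2\rho^3+2\rho^4+\frac{\rho^6(4-2\rho)}{(1-\rho)^3}\right),$$
which equals $8.62\ldots$ and $8.25$ respectively, both less than $10$. ∎

### Coordinates

For $p=(p_1,p_2)\in\mathbb R^2$ put
$$T_p=\begin{pmatrix}p_2/2&p_1\\1&p_2/2\end{pmatrix},\qquad e=\begin{pmatrix}1\\0\end{pmatrix},\qquad \pi(x+iy)=(-y^2,2x).$$
The eigenvalues of $T_{\pi(z)}$ are $z$ and $\bar z$. Let $\mathcal P$ be the open set of $p$ for which $T_p$ is invertible with spectral radius less than $1$.

For $p\in\mathcal P$ and $g\in\mathcal S$ write $[g]_p=g(T_p)e$. This is smooth in $p$, with derivatives jointly continuous in $(p,g)$. For $z=x+iy$,
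$$[g]_{\pi(z)}=\begin{cases}(\operatorname{Re}g(z),\ \operatorname{Im}g(z)/y),&y\ne0,\\(g(x),\ g'(x)),&y=0.\end{cases}$$
Since $e$ is a cyclic vector, $[f]_p=0$ exactly when the characteristic polynomial $\chi_p$ of $T_p$ divides $f$ as a holomorphic function on $\mathbb D$.

Let
$$\mathcal N=\{p\in\mathcal P:[f]_p=0\text{ for some }f\in\mathcal F\}.$$
This set is closed in $\mathcal P$, and $\pi^{-1}(\mathcal N)=(M\setminus\mathbb R)\cup\Omega\cup(-\Omega)$. In particular,
$$\pi(z)\in\operatorname{int}\mathcal N\ \Longrightarrow\ z\in\operatorname{int}M.\tag{2}$$
We shall work on the compact set
$$\mathcal Z=\{(p,f):\ p=\pi(z),\ \rho^2\le|z|\le\rho,\ f\in\mathcal F,\ [f]_p=0\}.$$

## 3. Traps attached to a series

Fix $(p,f)\in\mathcal Z$. In this section we use a norm on $\mathbb R^2$ for which $\|T_q\|\le\theta<1$ for all $q$ near $p$.

Let $\Sigma\subset\mathcal S$ consist of the series with coefficients in $\{0,\dots,h\}$. We identify series with digit sequences and polynomials with words. Put $K_q=\{[\xi]_q:\xi\in\Sigma\}$. A word $w$ of length $n$ determines the *piece*
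$$K_q^w=[w]_q+T_q^nK_q\subset K_q.$$

Call a path $\alpha$ in $K_p$ **stable** if the following holds for every $\varepsilon>0$. Whenever $(q,g)\in\mathcal P\times\mathcal F$ is sufficiently close to $(p,f)$ and $[g]_q\neq0$, there is a path uniformly $\varepsilon$-close to $\alpha$, all of whose points lie within $|[g]_q|$ of $K_q$.

Subpaths of stable paths are stable. So are their copies $[w]_p+T_p^n\alpha$ in pieces, as one sees by applying $v\mapsto[w]_q+T_q^nv$ to the approximating paths.

**Lemma 2.** *Any two points of $K_p$ are joined by a stable path whose image has area zero.*

*Proof.* We use the recursive construction of [B] and [CKW, §5.4].

*Routes.* For $g\in\mathcal F$ write $g=1+X(a-b)$, where $a,b\in\Sigma$ are the coefficientwise positive and negative parts of $\sigma g$. For a word $w$ and a digit $j<h$, concatenation gives
$$[w(j+1)a]_q-[wjb]_q=T_q^{|w|}[g]_q.\tag{3}$$

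Given $\xi,\eta\in\Sigma$, we define the *level-$n$ route* from $\xi$ to $\eta$. It is a list of pairs of sequences, where the two members of each pair share their first $n$ digits. The level-$0$ route is $(\xi,\eta)$. To pass to the next level, consider a pair $(wj\xi',wk\eta')$ with $|w|=n$. Keep it if $j=k$. If $j<k$, replace it by
$$(wj\xi',\,wjb),\quad (wia,\,wib)\ \text{ for }j<i<k,\quad(wka,\,wk\eta').$$
If $j>k$, use the reversed construction.

The common prefixes $w_1,\dots,w_{\ell_n}$ of the level-$n$ pairs are distinct. They depend only on the first $n$ digits of $\xi,\eta,a,b$. The end of each pair and the start of the next are related as in (3).

*The path.* Take $(q,g)=(p,f)$, so that the jumps (3) vanish. Assign $[0,1]$ to the initial pair, and subdivide the interval of a pair whenever that pair is replaced. Joining the two points of each pair linearly gives a continuous path $\alpha_n$. For $m\ge n$ we have $\|\alpha_m-\alpha_n\|_\infty\le\theta^n\operatorname{diam}K_p$. The limit $\alpha$ joins $[\xi]_p$ to $[\eta]_p$ and maps the $i$-th level-$n$ interval into $K_p^{w_i}$.

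*Stability.* Fix $n$ with $\theta^n\operatorname{diam}K_p<\varepsilon/2$. For $g$ near $f$, the level-$n$ route for $g$ has the same words $w_i$. If $\delta=|[g]_q|>0$, refine this route to a level $m\ge n$ with $\theta^m\operatorname{diam}K_q\le\delta$. By (3), it gives a chain in $K_q$ with steps at most $\delta$, running through $K_q^{w_1},K_q^{w_2},\dots$ in order.

Join this chain by segments. Parametrize the resulting path so that on the $i$-th level-$n$ interval it stays within $\delta$ of $K_q^{w_i}$. As $(q,g)\to(p,f)$, we have $\delta\to0$ and $K_q^{w_i}\to K_p^{w_i}$. So the path is eventually $\varepsilon$-close to $\alpha$.

*Area.* Take $a,b$ for $g=f$. Define trees $G_k$ on the words of length $k$ as follows. The tree $G_0$ is a point. The tree $G_{k+1}$ consists of the copies $0G_k,\dots,hG_k$, with an edge from $j(b|_k)$ to $(j+1)(a|_k)$ for each $j<h$. The words of a level-$k$ route form a simple path in $G_k$.

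Suppose every $G_k$ is a path graph. Then $a|_k$ and $b|_k$ are ends of $G_k$, and they are distinct for large $k$ because $f\ne1$. The ends of $G_{k+1}$ are then $0(a|_k)$ and $h(b|_k)$. Hence $\{a,b\}=\{0a,hb\}$, which forces $f=f^+$ or $f=f^-$. This is impossible, since the quadratic $\chi_p$ divides $f$.

So for some $k$, every level-$k$ route has at most $(h+1)^k-1$ pairs. Applying this within each pair gives $\ell_{nk}\le((h+1)^k-1)^n$. Since $\det T_p\le1/(h+1)$, the image of $\alpha$ has area at most $\ell_{nk}(h+1)^{-nk}\operatorname{area}(K_p)$, which tends to zero. ∎

Suppose neither of two paths $\alpha,\beta$ passes through an endpoint of the other. Their intersection number $\alpha\cdot\beta$ is the winding number about $0$ of $\alpha(s)-\beta(t)$ along the boundary of the parameter square. It is invariant under homotopies preserving the endpoint condition. It is additive under concatenation when all terms are defined. If it is nonzero, the paths meet.

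Call $v\in\mathbb R^2$ a **trap vector** for $(p,f)$ if $(\alpha+v)\cdot\beta\ne0$ for some stable paths $\alpha,\beta$.

**Lemma 3.** *Let $v$ be a trap vector for $(p,f)$. There are open neighbourhoods $U$ of $p$ and $V$ of $v$, and an integer $m$, such that for $g\in\mathcal F$,*
$$q\in U,\quad g|_m=f|_m,\quad n\ge m,\quad T_q^{-n}[g|_n]_q\in V\quad\Longrightarrow\quad q\in\operatorname{int}\mathcal N.$$

*Proof.* Choose $\varepsilon$ so that any paths $2\varepsilon$-close to $\alpha+v$ and $\beta$ meet, and put $V=B(v,\varepsilon)$. Choose $U$ and $m$ so that $2\theta^m<1$ and the stability of both paths, with this $\varepsilon$, applies on $U\times\mathcal C$, where
$$\mathcal C=\{g^*\in\mathcal F:g^*|_m=f|_m\}.$$

Given $q,g,n$ as in the statement, put $v'=T_q^{-n}[g|_n]_q$ and $\delta=\min_{g^*\in\mathcal C}|[g^*]_q|$. Suppose $\delta>0$. Applying stability to a minimizer gives paths $\alpha',\beta'$ within $\delta$ of $K_q$ such that $\alpha'+v'$ meets $\beta'$. Hence there are $\xi,\eta\in\Sigma$ with
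$$|v'+[\xi]_q-[\eta]_q|\le2\delta.$$
The series $g^*=g|_n+X^n(\xi-\eta)$ lies in $\mathcal C$ and satisfies $|[g^*]_q|\le2\theta^n\delta<\delta$, a contradiction.

So $q\in\mathcal N$. For fixed $g$ and $n$ the hypotheses are open in $q$, so $q\in\operatorname{int}\mathcal N$. ∎

**Lemma 4.** *Every $(p,f)\in\mathcal Z$ has a trap vector.*

*Proof.* Let $\alpha$ be a stable path from $0$ to $e$ with image of area zero, and let $\beta=T_p\alpha$. Concatenate the paths $\alpha+ie$, $|i|\le k$, into a path $\alpha^*$. Concatenate the paths $\beta+jT_pe$, $|j|\le k$, into a path $\beta^*$.

These paths stay within a distance independent of $k$ of linearly parametrized segments in the independent directions $e$ and $T_pe$. For large $k$, the straight-line homotopy therefore gives $(\alpha^*+v)\cdot\beta^*=\pm1$ for all $|v|\le1$.

For almost every such $v$, no junction point of either path lies on the other, because both have area zero. By additivity, $(\alpha+v+ie-jT_pe)\cdot\beta\ne0$ for some $i,j$. ∎

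## 4. Proof of Theorem A

From now on norms are Euclidean.

**Lemma 5.** *For $(p,f)\in\mathcal Z$ write $f=\chi_p\varphi$ and $A=\varphi(T_p)$. Then $A$ is invertible, and $\|A^{\pm1}\|$ are bounded on $\mathcal Z$. Fix $R>0$ and put $q=p+T_p^n\tau$. As $n\to\infty$, uniformly in $(p,f)\in\mathcal Z$ and $|\tau|\le R$, we have $q-p\to0$ and*
$$T_p^{-n}T_q^n=I+o(1),\qquad T_q^{-n}[f|_n]_q=A\tau-[\sigma^nf]_p+o(1).\tag{4}$$

*Proof.* By Lemma 1, $\varphi$ does not vanish at the eigenvalues of $T_p$, so $A$ is invertible. Direct calculation gives
$$\chi_p(T_q)e=(q-p)+\tfrac14(q_2-p_2)^2e.$$
Thus $A$ is the derivative of $q\mapsto[f]_q$ at $p$. It depends continuously on $(p,f)$, which bounds $\|A^{\pm1}\|$. Moreover $[f]_q=A(q-p)+O(|q-p|^2)$ uniformly.

Let $p=\pi(z)$ with $z=x+iy$. For every integer $k$, the entries of $T_p^k$ are $\operatorname{Re}z^k$, $-y\operatorname{Im}z^k$ and $\operatorname{Im}z^k/y$, interpreted by continuity when $y=0$. Since $|\sin kt|\le|k||\sin t|$,
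$$\|T_p^{\pm n}\|\le Cn|z|^{\pm n}\qquad(n\ge1).$$
In particular $|q-p|=O(n|z|^n)$.

The matrices $B_k=T_p^{-k}T_q^k$ satisfy
$$B_{k+1}=\bigl(I+T_p^{-k-1}(T_q-T_p)T_p^k\bigr)B_k.$$
For $k<n$ the factor in parentheses is $I+O(n^3\rho^n)$. Hence $B_n=I+O(n^4\rho^n)$.

Since $A$ commutes with $T_p$, we also have $T_p^{-n}[f]_q=A\tau+O(n^3\rho^n)$. Now (4) follows from the identity $T_q^{-n}[f|_n]_q=B_n^{-1}T_p^{-n}[f]_q-[\sigma^nf]_q$. ∎

**Proposition 6.** *There are $R\ge1$, $0<\kappa\le1$ and $n_0$ such that, for all $(p,f)\in\mathcal Z$ and $n\ge n_0$, some $\tau$ with $|\tau|\le R$ satisfies*
$$p+T_p^nB(\tau,\kappa)\subset\operatorname{int}\mathcal N.$$

*Proof.* Apply Lemmas 4 and 3 at every point of $\mathcal Z$. By compactness, $\mathcal Z$ is covered by finitely many sets $U_i'\times\mathcal C_i$, where $U_i'$ is relatively compact in $U_i$ and $U_i,\mathcal C_i,V_i,v_i$ are as in Lemma 3 and its proof.

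For $(p,f)\in U_i'\times\mathcal C_i$ take $\tau=A^{-1}(v_i+[\sigma^nf]_p)$. These vectors are uniformly bounded. By (4), for uniformly small $\kappa$ and uniformly large $n$, every $q\in p+T_p^nB(\tau,\kappa)$ lies in $U_i$ and satisfies $T_q^{-n}[f|_n]_q\in V_i$. Lemma 3 applies. ∎

**Proof of A(1).** If $|z|>\rho$, use the annulus in (1). Otherwise we may assume $z=x+iy$ with $y>0$. Put $p=\pi(z)$ and $L(u,v)=(u+iyv)/(2iy)$. Then
$$LT_p=zL,\qquad |\tau|/2\le|L\tau|\le|\tau|/(2y),$$
and
$$\psi(\delta):=L(\pi(z+\delta)-p)=\delta+\frac{i(\operatorname{Im}\delta)^2}{2y}.$$
On $|\delta|\le y/2$ the map $\psi-\mathrm{id}$ is $\frac12$-Lipschitz. So $\psi$ is $\frac32$-Lipschitz there, and $\psi(B(0,r/4))\supset B(0,r/8)$.

Take the least $n\ge n_0$ with $R|z|^n<yr/4$. Then $|z|^n\ge c'yr$, with $c'>0$ depending only on $h$. For the vector $\tau$ of Proposition 6 we have $z^nL\tau=\psi(\delta_0)$ with $|\delta_0|<r/4$.

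The set $LT_p^nB(\tau,\kappa)$ contains $B(\psi(\delta_0),\kappa|z|^n/2)$. By (2), the disc $B(z+\delta_0,\kappa|z|^n/3)$ therefore lies in $M$. It also lies in $B(z,r/2)$. ∎

**Proof of A(2).** Let $Y=\pi\bigl(\overline{\partial M\setminus\mathbb R}\bigr)$. This is a compact subset of the projection of $\mathcal Z$, and it is disjoint from $\operatorname{int}\mathcal N$ by (2). We adapt the usual porosity argument to the ellipses
$$D_n(p,t)=p+T_p^nB(0,t).$$
Put $\mathcal U_n=\bigcup_{p\in Y}D_n(p,2R)$. Below, $n$ is large.

Suppose $p,p'\in Y$ and the ellipses $D_n(p,2R)$ and $D_n(p',2R)$ meet. Applying (4) twice at a common point gives
$$\|T_p^{-n}T_{p'}^n\|\le2,\qquad\text{and hence}\qquad D_n(p',2R)\subset D_n(p,10R).\tag{5}$$

Fix $k$ with $2R\|T_p^k\|<\kappa/4$ on $Y$. Then $D_{n+k}(p,2R)\subset D_n(p,\kappa/4)$, so $\mathcal U_{n+k}\subset\mathcal U_n$.

For $p\in Y$ take $\tau$ from Proposition 6 and put
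$$H_n(p)=p+T_p^nB(\tau,\kappa/2)\subset D_n(p,2R).$$
This set misses $\mathcal U_{n+k}$. Indeed, if it met $D_n(p',\kappa/4)$ with $p'\in Y$, then (5) would give $p'\in p+T_p^nB(\tau,\kappa)\subset\operatorname{int}\mathcal N$.

Choose a maximal disjoint family of ellipses $D_n(p_i,2R)$ with $p_i\in Y$. It is finite, since for fixed $n$ the areas are bounded below. Writing $|\cdot|$ for area, (5) gives
$$|\mathcal U_n|\le\sum_i|D_n(p_i,10R)|=(20R/\kappa)^2\sum_i|H_n(p_i)|\le(20R/\kappa)^2\,|\mathcal U_n\setminus\mathcal U_{n+k}|.$$
So $|\mathcal U_n|$ decays exponentially. Since $\|T_p^{-1}\|$ is bounded on $Y$, the set $\mathcal U_n$ contains the $\lambda^n$-neighbourhood of $Y$ for a fixed $\lambda\in(0,1)$. Therefore the $r$-neighbourhood of $Y$ has area $O(r^{2\gamma})$ for some $\gamma\in(0,1)$.

Now consider the $r$-neighbourhood of $\partial M$. Its part with $|y|\le r^\gamma$ has area $O(r^\gamma)$. Every remaining point is within $r$ of a nonreal boundary point, so $\pi$ maps it to within $O(r)$ of $Y$. The map $\pi$ is at most two-to-one, and its Jacobian has modulus $4|y|>4r^\gamma$ at these points. They therefore also have total area $O(r^\gamma)$. ∎

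## 5. Proof of Theorem B

Moving the parameter along the real axis moves the vector in (4) only vertically. So we need trap vectors on prescribed vertical lines.

**Lemma 7.** *Let $(p,f)\in\mathcal Z$ with $p=\pi(x)$ and $x>0$. Put $W=h/(1-x)$. For every $u\in(-W,W)$ there is $t\in\mathbb R$ such that $(u,t)$ is a trap vector for $(p,f)$.*

*Proof.* We have $K_p\subset[0,W]\times[0,H]$ for some $H$, and $0$ is the only point of $K_p$ with abscissa $0$. Call $[w]_p$ the *tip* of the piece $K_p^w$. Since
$$T_p^n=\begin{pmatrix}x^n&0\\nx^{n-1}&x^n\end{pmatrix},$$
the tip is the unique leftmost point of its piece. Moreover, a point of a level-$n$ piece lying at horizontal distance $d$ from the tip lies at least $nd$ above it.

As $f$ has a double zero, $x>\rho^2$, that is, $xW>1$. By induction, the open intervals $(w(x),w(x)+x^nW)$ with $|w|=n$ cover $(0,W)$.

Fix a nonempty open interval $J$ with closure in $(0,W)\cap(u,u+W)$. Let $u_0<\dots<u_k$ be the distinct abscissae in $J$ of level-$n$ tips. By the covering property, $u_{i+1}-u_i<x^nW$, and $u_k-u_0$ tends to the length of $J$. Fix $n$ so large that $n(u_k-u_0)>H+1$.

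Let $\omega$ be a stable path of area zero from $0$ to the point of $K_p$ with abscissa $W$. By Fubini's theorem, we can choose $c_i>u_i$, arbitrarily close to $u_i$, so that the vertical line at $c_i$ meets $\omega+(u,0)$ in a set of length zero.

Say that a path *crosses* a vertical strip if it runs from the left side to the right side and otherwise lies in the open strip. For $i<k$, consider the copy of $\omega$ in a level-$n$ piece whose tip has abscissa $u_i$. It has a subpath $\beta_i$ crossing the strip over $[c_i,c_{i+1}]$. By compactness, its initial point is within $1/k$ of the tip if $c_i$ is close enough to $u_i$. Thus $\beta_i$ rises by at least $n(u_{i+1}-u_i)-1/k$.

Concatenate vertical translates $\beta_i+(0,t_i)$ into a path $\beta$. It crosses the strip over $[c_0,c_k]$ and rises by more than $H$. Choose a subpath $\alpha$ of $\omega$ such that $\alpha+(u,0)$ crosses the same strip. It rises by at most $H$.

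For $t$ in a nonempty open interval, $\alpha+(u,t)$ starts above $\beta$ and ends below it. The straight-line homotopies to the two chords show that $(\alpha+(u,t))\cdot\beta=\pm1$. By the choice of the $c_i$, for almost every such $t$ the path $\alpha+(u,t)$ avoids the junctions of $\beta$. Additivity gives $(\alpha+(u,t-t_i))\cdot\beta_i\ne0$ for some $i$. Both $\alpha$ and $\beta_i$ are stable. ∎

Call $f\in\mathcal F$ a *witness* for $x$ if $f(x)=f'(x)=0$. Call it *saturated* if its coefficients are eventually $h$ or eventually $-h$.

**Lemma 8.** *Suppose $x\in\Omega\cap(0,\rho]$ has an unsaturated witness $f$. Then there is a bounded nondegenerate real interval $I$ such that $x+x^nI\subset\operatorname{int}M$ for infinitely many $n$.*

*Proof.* For infinitely many $n$, the coefficients of $f$ satisfy $(a_n,a_{n+1})\ne\pm(h,h)$. Along a subsequence of these, $\sigma^nf\to s$ with $|s(x)|<W$. Put $p=\pi(x)$. Lemma 7 gives a trap vector $v$ for $(p,f)$ with abscissa $-s(x)$.

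Take $\tau=(0,2t)$ in Lemma 5. Then $q=\pi(x+tx^n)$, and $A\tau=(0,tf''(x))$ with $f''(x)\neq0$. Along our subsequence,
$$T_q^{-n}[f|_n]_q\longrightarrow\bigl(-s(x),\ tf''(x)-s'(x)\bigr),$$
uniformly for bounded $t$. The limit equals $v$ for some $t$. Let $I$ be a small interval around that value, and apply Lemma 3 and (2). ∎

**Lemma 9.** *If every witness for $x\in\Omega$ is saturated, then $x\in E$.*

*Proof.* Suppose $x_j\to x$, where $x_j\ne x$ has a witness $g_j$. We may assume $g_j\to f$, and then $f$ is a witness for $x$. The zeros of $f$ are isolated, so $g_j\ne f$ for large $j$. Let $n_j\to\infty$ be the first index at which they differ.

Since $f$ is saturated, the nonzero coefficients of $f-g_j$ all have the same sign for large $j$. Evaluating this difference and its derivative at $x_j$ gives
$$x_j^{n_j}\le|f(x_j)|\le Cx_j^{n_j},\qquad|f'(x_j)|\le Cn_jx_j^{n_j}.$$
Thus $|f'(x_j)/f(x_j)|\le Cn_j$. As $f'/f$ has a pole at $x$, this forces $|x_j-x|\ge c/n_j$. But $f$ vanishes to finite order at $x$, so the upper bound on $|f(x_j)|$ makes $|x_j-x|$ exponentially small in $n_j$. This is a contradiction. ∎

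**Proof of Theorem B.** A point of $(\operatorname{int}M)\cap(0,1)$ is a limit of conjugate pairs of nonreal zeros. By compactness and Hurwitz's theorem it lies in $\Omega$. So the closure in $(0,1)$ of this open set lies in $\Omega\setminus E$.

Conversely, let $x\in\Omega\setminus E$. If $x>\rho$, then $x\in\operatorname{int}M$ by (1). Otherwise Lemmas 9 and 8 show that $x$ is a limit of real interior points of $M$. This proves part 1.

The same lemmas show that no point of $\Omega\setminus E$ is a Lebesgue density point of $\Omega\setminus\operatorname{int}M$. Since $E$ is countable, part 2 follows.

The equivalence in part 3 follows from Lemmas 8 and 9, because $E\subset(0,\rho)$. Finally, let $h=1$ and let $f$ be a saturated witness for $x$. Then $P=(1-X)f$ is an integer polynomial with $P(0)=1$, $P(1)=\pm1$, and leading coefficient $\pm1$ or $\pm2$. If $\mu\in\mathbb Z[X]$ is the primitive minimal polynomial of $x$, then $\mu^2$ divides $P$ in $\mathbb Z[X]$. So $\mu(0)$, $\mu(1)$ and the leading coefficient of $\mu$ are all $\pm1$. Hence $x$ and $1-x$ are units. ∎

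## 6. Proof of Theorem C

Call $f\in\mathcal F$ an *address* of $z$ if $f(z)=0$. Let $O\subset\mathbb D\setminus\mathbb R$ be an open set meeting $\partial M$. Suppose, for a contradiction, that

$(*)$ no point of $O\cap\partial M$ has an eventually periodic address.

Every punctured disc about $\pm i\rho$ meets both $M$ and its complement, so these two points are not isolated in $\partial M$. We may therefore remove them from $O$.

### Step 1. Nearest points have nearly extremal addresses

There is $w_0\in\mathbb D\setminus M$ with a unique nearest point $z_0\in M$, and with $z_0\in O$. To find it, take a point outside $M$ very close to a given point of $O\cap\partial M$, and move it halfway towards one of its nearest points. Nearest points to $w$ tend to $z_0$ as $w\to w_0$.

By Lemma 1 and compactness, there are a disc $V\Subset O$ about $z_0$ and $c_0>0$ such that every $f\in\mathcal F$ with a zero in $V$ satisfies
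$$|f(\zeta)-f(\zeta')|\ge c_0|\zeta-\zeta'|\qquad(\zeta,\zeta'\in V).\tag{6}$$
Let $\Delta\Subset\mathbb D\setminus M$ be a disc about $w_0$, so small that all nearest points to points of $\Delta$ lie in $V$. We will shrink $V$ and $\Delta$ in Step 2.

A *triple* $(w,z,f)$ consists of a point $w\in\Delta$, a nearest point $z\in M$ to $w$, and an address $f=\sum a_nX^n$ of $z$. Its *direction* $c$ is the complex number of modulus one that is a positive multiple of $-\overline{(w-z)}/f'(z)$.

By Rouché's theorem, for uniformly large $n$ the series $f\pm X^n$ has a zero
$$\zeta=z\mp z^n/f'(z)+O(n|z|^{2n}).$$
If $f\pm X^n\in\mathcal F$, then $|\zeta-w|\ge|z-w|$. Expanding this inequality gives $\pm\operatorname{Re}(cz^n)\le C_1n|z|^{2n}$. Thus, for all triples and all $n$ beyond a fixed index,
$$|\operatorname{Re}(cz^n)|>C_1n|z|^{2n}\ \Longrightarrow\ a_n=h\operatorname{sgn}\operatorname{Re}(cz^n).\tag{7}$$

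For $|c|=1$, call $s\in\mathcal S$ *$c$-extremal at $z$* if it maximizes $\operatorname{Re}(c\,s(z))$ over $\mathcal S$. Equivalently, its $n$-th coefficient is $h\operatorname{sgn}\operatorname{Re}(cz^n)$ except at *ties*, which are the indices with $\operatorname{Re}(cz^n)=0$. Such sequences are studied in [CW]. From (7) we obtain:

**(L)** Let $(w_j,z_j,f_j)$ be triples with directions $c_j$, and let $n_j\to\infty$. If $z_j\to z$, $c_j(z_j/|z_j|)^{n_j}\to c$ and $\sigma^{n_j}f_j\to s$, then $s$ is $c$-extremal at $z$.

### Step 2. Separation and counting

Let $Q$ be the least positive integer with $z_0^Q\in\mathbb R$, or $Q=\infty$ if there is none. We claim that
$$(2h+1)^{1/Q}|z_0|<1.\tag{8}$$
The cases $Q=1,2$ are excluded by the choice of $O$. For $Q\ge4$, (8) follows from $|z_0|\le\rho$.

Suppose $Q=3$ and (8) fails. By symmetry we may take $z_0=re^{2\pi i/3}$, with $(2h+1)r^3\ge1$. Put $B=h/(1-r^3)$. The intervals $j+r^3[-B,B]$, $|j|\le h$, cover $[-B,B]$. So the values at $r^3$ of series in $\mathcal S$ fill $[-B,B]$, and those of series in $\mathcal F$ fill $[1-r^3B,1+r^3B]$.

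Since $h(r^2+r^3)>2hr^3\ge1-r^3$, we have $1-r^3B<r^2B$. Hence for every $t$ in some nondegenerate interval there are $g_0\in\mathcal F$ and $g_1,g_2\in\mathcal S$ with
$$g_0(r^3)=rg_1(r^3)=r^2g_2(r^3)=t.$$
Then $g_0(X^3)+Xg_1(X^3)+X^2g_2(X^3)$ is an address of $z_0$. By (7), at least two of the $g_i$ have eventually constant coefficients. This allows only countably many values of $t$, a contradiction. So (8) holds.

Suppose $s$ is $c$-extremal at $z_0$ and $g\in\mathcal S$ satisfies $g(z_0)=s(z_0)$. Then $g$ is also $c$-extremal, so $g-s$ is supported on the ties. The ties lie in one residue class modulo $Q$, and there is at most one tie if $Q=\infty$. By (8), a first nonzero term of $(g-s)(z_0)$ would exceed the sum of all later terms in modulus. Hence $g=s$.

Let $\mathcal B_L$ be the set of initial blocks of length $L$ of series extremal at $z_0$. These series form a compact set. By the uniqueness just proved and compactness, we can shrink $V$ and find $\eta>0$ and $L_0$ such that
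$$|g(\zeta)-s(\zeta)|\ge\eta$$
whenever $\zeta\in V$, the series $g,s\in\mathcal S$ have different constant terms, and $s$ begins with a block of $\mathcal B_{L_0}$.

At most $2L$ directions have a tie at an index below $L$. Each contributes at most $(2h+1)^{1+L/Q}$ blocks, and each complementary arc of directions contributes one. So
$$\#\mathcal B_L\le4L(2h+1)^{1+L/Q}.$$
By (8) we can fix $L\ge L_0$ and shrink $V$ so that
$$(\#\mathcal B_L)^{1/L}\,r_1<1,\qquad r_1=\sup_{\zeta\in V}|\zeta|.\tag{9}$$

Call $s\in\mathcal S$ *good* if all its blocks of length $L$ lie in $\mathcal B_L$. By (L) and compactness, after shrinking $\Delta$ there is $N$ such that $\sigma^Nf$ is good for every triple $(w,z,f)$.

Suppose $f,g\in\mathcal S$, the series $\sigma^Nf$ is good, and $g$ first differs from $f$ at an index $k\ge N$. By the choice of $\eta$,
$$|g(\zeta)-f(\zeta)|\ge\eta|\zeta|^k\qquad(\zeta\in V).\tag{10}$$
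In particular, if $z$ occurs in a triple, then distinct addresses of $z$ differ in their first $N$ coefficients. So $z$ has finitely many addresses.

### Step 3. Typical nearest points

Call $w\in\Delta$ *generic* if, for every triple $(w,z,f)$, the hypothesis of (7) holds for all large $n$. We claim that almost every $w$ is generic.

Only $O((\#\mathcal B_L)^{n/L})$ truncations $f|_n$ occur in triples. By (6), such a truncation determines $z$ up to $O(r_1^n)$. It therefore determines the arguments of $f'(z)$ and $z^n$ up to $O(nr_1^n)$.

If the hypothesis of (7) fails at $n$, then $\arg(cz^n)$ is within $O(nr_1^n)$ of $\pi/2$ modulo $\pi$. By the definition of $c$, this confines $w$ to a strip of width $O(nr_1^n)$ determined by $f|_n$. The total area of these strips in $\Delta$ is summable in $n$ by (9). The Borel–Cantelli lemma proves the claim.

For a triple with $w$ generic,
$$a_n=h\operatorname{sgn}\operatorname{Re}(cz^n)\quad\text{for all large }n.\tag{11}$$
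By $(*)$, the number $\arg z/\pi$ is then irrational. The rotation by $\arg z$ has dense orbits, so (11) determines $c$ from $f$ and $z$. Consequently, the generic points with a given nearest point $z$ lie on a single ray from $z$. In particular, the generic points with an algebraic nearest point form a null set.

Almost every $w$ has a unique nearest point, since $\operatorname{dist}(\cdot,M)$ is differentiable almost everywhere. We thus obtain a set $G\subset\Delta$ of full measure, consisting of generic points $w$ whose nearest point $z(w)$ is unique and transcendental. The map $w\mapsto z(w)$ is continuous on $G$.

### Step 4. Some nearest point has only one address

Choose $w\in G$ so that $z=z(w)$ has as few addresses as possible. Suppose it has two distinct addresses $f$ and $\tilde f$, with directions $c$ and $\tilde c$.

Take $w_j\in G$ tending to $w$ and lying off the ray from $z$ through $w$. Then $z_j=z(w_j)\to z$ and $z_j\ne z$. By compactness, for large $j$ every address of $z_j$ shares its first $N$ coefficients with an address of $z$. This correspondence is injective by Step 2, and hence bijective by minimality. So $z_j$ has addresses $g_j\to f$ and $\tilde g_j\to\tilde f$.

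By (6), $g_j\ne f$. Let $n_j\to\infty$ be the first index at which they differ. Then
$$f(z_j)=z_j^{n_j}\,(\sigma^{n_j}f-\sigma^{n_j}g_j)(z_j).\tag{12}$$
With (6) this gives $|z_j-z|=O(r_1^{n_j})$, so $(z_j/z)^{n_j}\to1$. Also, the direction of $(w_j,z_j,g_j)$ tends to $c$.

Pass to a subsequence. By (L), $\sigma^{n_j}f$ and $\sigma^{n_j}g_j$ converge to series that are extremal at $z$ for the same direction. Their constant terms differ. There is at most one tie, because $\arg z/\pi$ is irrational. So their difference is a nonzero integer constant $b$, and (12) gives
$$f'(z)(z_j-z)\sim b\,z^{n_j}.$$
Along a further subsequence, the same argument gives $\tilde f'(z)(z_j-z)\sim\tilde b\,z^{\tilde n_j}$, with $\tilde b$ a nonzero integer.

It follows that $d=n_j-\tilde n_j$ is eventually constant, and that
$$f'(z)/\tilde f'(z)=(b/\tilde b)z^d.$$
By symmetry assume $d\ge0$. Then $\tilde c$ is a positive multiple of $\epsilon cz^d$, where $\epsilon=\operatorname{sgn}(b/\tilde b)$. By (11), the series $f-\epsilon X^d\tilde f$ is a polynomial with integer coefficients.

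This polynomial is nonzero: either its constant term is nonzero, or it equals $f-\tilde f$. It vanishes at the transcendental number $z$, a contradiction. So $z$ has exactly one address $f$.

### Step 5. Making the address periodic

By (L), we can choose $n_j\to\infty$, with gaps $m_j=n_{j+1}-n_j\to\infty$, such that $\sigma^{n_j}f$ converges to a series $s$ that is $c^*$-extremal at $z$ for some $c^*$.

Let $g_j$ agree with $f$ below index $n_{j+1}$ and have period $m_j$ from index $n_j$ onwards. Put $s_j=\sigma^{n_j}g_j$. Then $g_j\to f$ and $s_j\to s$. For large $j$, the series $\sigma^{n_j}f$ and $\sigma^{n_{j+1}}f$ share their first $L$ coefficients, so $\sigma^Ng_j$ is good. By Hurwitz's theorem, $g_j$ has a zero $z_j\to z$. We show that $z_j\in\partial M$ for large $j$.

Put $\Gamma_\zeta=\{g(\zeta):g\in\mathcal S\}$, a compact set depending continuously on $\zeta$, and let $t=\eta\,\overline{c^*}/2$. By extremality, $s(z)+t\notin\Gamma_z$. So for large $j$,
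$$s_j(z_j)+t\notin\Gamma_{z_j}.\tag{13}$$
Since $f$ is the only address of $z$, there is an open neighbourhood $V'\subset V$ of $z$ such that every address of a point of $V'$ begins with $f|_N$. Fix a large $j$, with $z_j\in V'$.

For $n=n_j+km_j$ and $k\to\infty$, Hurwitz's theorem gives $\zeta_k\to z_j$ with $g_j(\zeta_k)=-t\zeta_k^n$. Suppose $k$ is large and $\zeta_k$ has an address $g$. Then $g|_N=g_j|_N$ and
$$g(\zeta_k)-g_j(\zeta_k)=t\zeta_k^n.$$
As $|t|<\eta$, (10) forces $g|_n=g_j|_n$. Dividing by $\zeta_k^n$ gives
$$s_j(\zeta_k)+t=(\sigma^ng)(\zeta_k)\in\Gamma_{\zeta_k}.$$
For large $k$ this contradicts (13).

Thus $\zeta_k\notin M$ for all large $k$, and $z_j\in O\cap\partial M$. Its address $g_j$ is eventually periodic, contradicting $(*)$. This proves the first assertion of Theorem C.

### Step 6. Algebraic points

An eventually periodic series in $\mathcal F$ is a nonzero rational function over $\mathbb Q$, so its zeros are algebraic. It remains to approximate a real point $x\in\partial M$ that is not in $\overline{\partial M\setminus\mathbb R}$.

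Take a small disc $U$ centred at $x$ with $U\cap\partial M\subset\mathbb R$. Its two open half-discs are either both contained in $M$ or both disjoint from $M$. In the first case $x$ would be an interior point. So $M\cap U\subset\mathbb R$. By (1), $M\cap U$ is a nondegenerate interval containing $x$. It consists of boundary points, and its rational points accumulate at $x$. ∎
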